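\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Z{\mathbb{Z}}
\def\Mod{\mathrm{Mod}}
\def\LO{\mathrm{LO}}
\def\eps{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Conjugates of Nielsen-Thurston orderings]{Every Nielsen-Thurston ordering is\\ approximated by its conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navas and Wiest proved that Nielsen-Thurston orderings are not isolated in the space of braid orderings, and suggested that some of them are not approximated by their conjugates. We show that each of them is approximated by its own conjugates, and even by the conjugates of any other. Their closure is therefore a Cantor set on which the braid group acts minimally. The same holds for every surface of positive genus with one boundary component. In the opposite direction, we construct infinitely many isolated orderings of $B_n$ with the subword property, for each $n\geqslant 3$.
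\end{abstract}
\maketitle

\section{Introduction}

The left-invariant total orders on a countable group $\Gamma$, which we simply call \emph{orderings}, form a compact, totally disconnected, metrizable space $\LO(\Gamma)$. A basic open set is obtained by requiring finitely many given elements to be positive. The group acts on this space by conjugation: $f$ is positive for the conjugate of $\prec$ by $g$ when $g^{-1}fg\succ1$. One may thus ask of an ordering whether it is non-isolated and, more strongly, whether it is an accumulation point of its conjugates.

The braid groups $B_n$, $n\geqslant3$, display both extremes. The Dubrovina-Dubrovin ordering is isolated \cite{DD}, whereas the Dehornoy ordering is approximated by its conjugates \cite{Nav}. The latter belongs to the family of \emph{Nielsen-Thurston orderings}, classified by Short and Wiest \cite{SW}. These come from an action of $B_n$ on a line $L$: given $x\in L$ with trivial stabilizer, one declares $f$ positive when $fx>x$.

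The main theorem of Navas and Wiest \cite{NW} is that no Nielsen-Thurston ordering is isolated. They obtained approximation by conjugates for the orderings of infinite type and for those with cyclic Conradian soul. In the remaining cases they perturbed the ordering on an Abelian convex subgroup, and the resulting orderings need not be of Nielsen-Thurston type. They exhibited an ordering of $B_6$ and asked whether it is approximated by its conjugates, or at least by Nielsen-Thurston orderings, suggesting that both answers might be negative. We show that both are positive, for all Nielsen-Thurston orderings.

Throughout, $S$ is a compact connected oriented surface with one boundary component and finitely many punctures, which is either a disk with $n\geqslant3$ punctures or has positive genus. Its mapping class group $G=\Mod(S)$, which is $B_n$ in the first case, acts on a line $L$. We call an ordering \emph{geometric} if there is a point $x\in L$, with arbitrary stabilizer, such that $fx>x$ implies $f\succ1$. Nielsen-Thurston orderings are geometric, and so is the Dubrovina-Dubrovin ordering.

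\medskip
\noindent{\bf Theorem A.} {\em Every Nielsen-Thurston ordering of $G$ is an accumulation point of the conjugates of every geometric ordering. In particular, it is an accumulation point of its own conjugates.}

\medskip
\noindent{\bf Corollary.} {\em The closure $\mathcal N$ of the set of Nielsen-Thurston orderings is a Cantor set, and every conjugacy class in $\mathcal N$ is dense in $\mathcal N$. For $G=B_n$, the set $\mathcal N$ is the closure of the conjugacy class of the Dehornoy ordering, and each of its points is a limit of dense orderings.}

\medskip
Here an ordering is \emph{dense} if it has no least positive element. The last assertion answers a question of Clay and Reimer \cite[end of Section 3]{CR}. Combining Theorem~A with the rigidity results of Mann and Wolff \cite{MW} and of Clay and Ghaswala \cite{CG}, we also obtain a statement about arbitrary orderings.

\medskip
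\noindent{\bf Theorem B.} {\em If $S$ has genus at least two and no punctures, then $\LO(G)$ has exactly two minimal nonempty closed invariant subsets: $\mathcal N$, and the set of reverses of the orderings in $\mathcal N$.}

\medskip
To prove Theorem~A, we show that if finitely many mapping classes move a common point of $L$ upwards, then they all move a common \emph{embedded arc} upwards. For a single mapping class this is essentially the characterization of right-veering maps by Honda, Kazez and Mati\'c \cite[Theorem 2.2]{HKM}. We cut the surface step by step, as in the curve diagrams of \cite{SW}, and at each step we draw a new arc which spirals many times before making the next cut. Spiralling is also the device of \cite[Section 8]{NW}. The difference is that we spiral around a boundary curve of the complement of the whole previous arc, which leaves us free to choose the piece to be cut next. Lemmas~\ref{lasso} and~\ref{end} are versions of the description of the gaps between simple geodesics by McShane \cite{McS} and Mirzakhani \cite{Mir}.

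The proof of approximation by conjugates for cyclic Conradian soul in \cite{NW} uses the \emph{subword property}, which says that all conjugates of the generators $\sigma_i$ are positive. This property alone does not even rule out isolation.

\medskip
\noindent{\bf Theorem C.} {\em For every $n\geqslant3$, the group $B_n$ has infinitely many isolated orderings with the subword property, no two of which are related by an automorphism.}

\medskip
Matsumoto \cite{Mat} found infinitely many inequivalent isolated orderings of $B_3$, by a method of Mann and Rivas \cite{MR}. We deduce Theorem~C from an exact criterion (Theorem~\ref{criterion}) for the isolation of an ordering of $B_n$ obtained from an ordering of $B_{n-1}$ by Dehornoy's rule.

\section{A reminder on the Nielsen-Thurston action}

All surfaces are compact and oriented. Punctures are removed when we speak of paths, coverings or the Euler characteristic. Homeomorphisms permute the punctures and fix the boundary pointwise. We use freely the standard facts on curves and arcs in \cite[Chapters 1--3]{FM}.

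Let $W$ be a connected surface with boundary and with $\chi(W)<0$. Give it a hyperbolic metric with geodesic boundary and cusps. The boundary lines of the universal cover $\wt W$, together with its limit points at infinity, form a circle $C_W$ in which the boundary lines are dense. Choose $r\in\partial W$ and a lift $\wt r$ on a boundary line $\Pi$, and put $L_W=C_W\setminus\overline\Pi$. We orient this line from right to left, as seen from $\wt r$. Each homeomorphism $\varphi$ has a unique lift which fixes $\Pi$ pointwise. This defines an action of $\Mod(W)$ on $L_W$ by increasing homeomorphisms, which does not depend on the metric \cite[Section 2]{SW}. If $W$ is an annulus, we let $L_W$ be the boundary line of $\wt W$ opposite to $\Pi$. For $x\in L_W$, we write $\eps(\varphi,x)=+1$, $0$ or $-1$ according as $\varphi x>x$, $\varphi x=x$ or $\varphi x<x$.

A path from $r$ to $\partial W$ is \emph{essential} if its lift from $\wt r$ ends in $L_W$. We then use the same letter for the path and for this point of $L_W$. An \emph{arc} is a properly embedded path. A path is \emph{simple} if it is properly embedded, except that its two ends may coincide. If $a$ is an essential arc and $\eps(\varphi,a)=0$, then $\varphi$ is isotopic to a homeomorphism which is the identity near $a\cup\partial W$. We shall also use the following facts.

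\begin{itemize}
\item[(N1)] The function $\eps(\varphi,\cdot)$ is constant on each boundary line. Indeed, the lift of $\varphi$ either sends this line to another one, or acts on it as a deck transformation.
\item[(N2)] The positive Dehn twist $T_c$ about a simple closed geodesic $c$ moves no point down, and it moves up the endpoint of every geodesic which crosses $c$ \cite[Proposition 2.4]{SW}. Consequently, positive half-twists move no point down.
\item[(N3)] If $\partial W$ is connected, the boundary twist is central and moves every point up. Indeed, it acts on the limit points and on the set of boundary lines as a generator of the group of deck transformations preserving $\Pi$.
\end{itemize}

For $W=S$ we call the basepoint $p$, the line $L$, and the boundary twist $\theta$. An ordering is \emph{based at} $x\in L$ if $fx>x$ implies $f\succ1$. Its conjugate by $g$ is then based at $gx$. For a finite set $F\subset G$, we consider the open set
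$$U_F=\{x\in L : fx>x \text{ for all } f\in F\}.$$

Points with trivial stabilizer, and hence Nielsen-Thurston orderings, exist for every $S$. Take the endpoint $x$ of a loop which is freely homotopic to a filling closed geodesic. The stabilizer of this geodesic in $G/\langle\theta\rangle$ is finite. Thus $fx=x$ implies $f^m=\theta^j$ for some $m>0$ and some $j$. Then $j=0$ by (N3), and $f=1$ because $G$ is torsion-free.

\section{Shadows of curves}

A simple closed curve in $S$ is \emph{essential} if it is not parallel to $\partial S$ and does not bound a disk with at most one puncture. A \emph{tether} for an essential curve $c$ is an embedded path from $p$ to $c$ which meets $c$ only at its end. The lift of the tether from $\wt p$ ends on a lift $\wt c$ of $c$. The two ends of $\wt c$ bound an open interval $I\subset L$, which we call the \emph{shadow} of the tethered curve.

The twist $T_c$ fixes both endpoints of $I$, and by (N2) it moves every point of $I$ up. Therefore:
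\begin{equation}\label{spiral}
\begin{array}{l}
\text{for compact $K\subset I$, the sets $T_c^mK$ converge to $\sup I$ as $m\to+\infty$,}\\
\text{and to $\inf I$ as $m\to-\infty$.}
\end{array}
\end{equation}

If $S$ has positive genus, we call a curve \emph{basic} when it is nonseparating. If $S$ is a disk, we call it basic when it encloses exactly two punctures. A \emph{basic shadow} is the shadow of a tethered basic curve.

\begin{lem}\label{cover}
The basic shadows are permuted transitively by $G$, and they cover $L$. In particular, each of them meets every $G$-orbit. Moreover, there are two basic shadows $(c^-,c^+)$ and $(d^-,d^+)$ with $c^-<d^-<c^+<d^+$.
\end{lem}

\pf Cutting $S$ along a basic curve and its tether always gives the same surface. Transitivity follows by change of coordinates.

Choose finitely many basic simple closed geodesics which fill $S$. The complementary region $A$ containing $\partial S$ is an annulus. Its lift $\wt A$ containing $\Pi$ lies within bounded distance of $\Pi$ and contains no other boundary line. Hence the geodesic from $\wt p$ to any $x\in L$ leaves $\wt A$, and it does so by crossing a lift of one of our curves. The distance to $\Pi$ increases strictly along this geodesic. So its portion up to the crossing projects injectively to $S$, and is a tether. The corresponding shadow contains $x$.

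Finally, two consecutive sides of $\wt A$ lie on lifts which cross each other. Both can be tethered through $A$, and this gives the last assertion.
\epf

\section{Reading signs on subsurfaces and on arcs}

Let $\Sigma$ be a subsurface of the interior of $S$, possibly disconnected, and let $Y=S\setminus\operatorname{int}\Sigma$. We say that $\Sigma$ is \emph{admissible} if $Y$ is connected and all boundary curves of $\Sigma$ are essential. Each component of $\Sigma$ is then an annulus or has negative Euler characteristic, and $Y$ is not an annulus. The lifts of $\partial\Sigma$ cut $\wt S$ into universal covers of $Y$ and of the components of $\Sigma$, arranged along a tree.

An essential path $x$ from $p$ to $\partial S$ is \emph{taut} if it is transverse to $\partial\Sigma$ and its lift crosses no lift of a curve of $\partial\Sigma$ twice. Every essential path is homotopic to a taut one. If a taut path meets $\Sigma$, its \emph{first passage} is the subpath between its first two crossings with $\partial\Sigma$. This is an essential path in a component of $\Sigma$.

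\begin{lem}\label{passage}
Let $f\in G$ be represented by a homeomorphism $\varphi$ supported in an admissible subsurface $\Sigma$. Let $x$ be a taut path whose first passage $a$ lies in the component $W$. If $\eps(\varphi|_W,a)\neq0$, then $\eps(f,x)=\eps(\varphi|_W,a)$.
\end{lem}

\pf The lift $\wt\varphi$ is the identity on the lift of $Y$ containing $\Pi$. Hence it fixes pointwise the line through which the lift of $x$ first enters a lift $\wt W$ of $W$. So it restricts on $\wt W$ to the lift which defines $\eps(\varphi|_W,a)$. Let $\ell$ be the line through which the lift of $x$ leaves $\wt W$. The point $x$ lies beyond $\ell$, and $fx$ lies beyond $\wt\varphi(\ell)$.

If $\wt\varphi(\ell)\neq\ell$, the regions beyond these two lines are disjoint. They meet $L$ in the order in which the lines occur in $L_W$, and we are done.

Otherwise, $\wt\varphi$ agrees on $\ell$ with a nontrivial deck transformation $\gamma$. It then agrees with $\gamma$ on the next lift $\wt Y$ of $Y$. The point $x$ lies on or beyond a boundary line $\ell'\neq\ell$ of $\wt Y$, and $fx$ lies on or beyond $\gamma\ell'$. Since $Y$ is not an annulus, $\gamma\ell'\neq\ell'$. As seen from $\wt p$, the transformation $\gamma$ shifts the other boundary lines of $\wt Y$ to the same side as it shifts the points of $\ell$. Again the two signs agree.
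\epf

The next two lemmas rest on the following observation.

\begin{lem}\label{link}
Suppose that $\chi(W)<0$. Let $b$ be an essential simple loop at $r$, whose lift ends at $\gamma\wt r$ for a deck transformation $\gamma$, and let $x\in L_W\setminus\{b\}$. Let $J$ be the interval from $b$ (excluded) to $x$ (included). Suppose that for every $\eta\in J\cap\partial\wt W$, the points $\wt r,\gamma\wt r,\eta,\gamma\eta$ are distinct and occur in this cyclic order, for one of the orientations of $C_W$. Then $\eps(\varphi,x)=\eps(\varphi,b)$ whenever $\eps(\varphi,b)\neq0$.
\end{lem}

\pf A path from $\wt r$ to such a point $\eta$ must cross its translate by $\gamma$. Hence no simple path ends in $J$, and $J$ contains no point of the orbit of $b$. Assume that $b<x$, the other case being symmetric. If $\varphi b>b$, then $\varphi b>x$, so that $\varphi x>\varphi b>x$. If $\varphi b<b$, then $\varphi^{-1}b>b$, so $\varphi^{-1}b>x$ and $\varphi x<b<x$.
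\epf

\begin{lem}\label{lasso}
Let $W$ be an annulus, or let $\chi(W)<0$. For every essential path $a$ in $W$, there is an essential arc $a'$ with the same initial point such that $\eps(\varphi,a)=\eps(\varphi,a')$ whenever $\eps(\varphi,a')\neq0$.
\end{lem}

\pf By (N1), it suffices to find a simple path with this property, as we may then slide its endpoint slightly. In an annulus, $a$ is homotopic to an arc. So we may assume that $\chi(W)<0$ and that $a$ is a non-simple geodesic.

Let $t$ be the first time at which $a(t)=a(s)$ for some $s<t$. Let $\wt a$ be the lift from $\wt r$, and let $\gamma$ be the deck transformation with $\gamma\wt a(s)=\wt a(t)$. Then $\wt a$ and $\gamma\wt a$ cross transversely at the interior point $\wt a(t)$. Consider the loop which follows $a$ up to time $t$ and returns along $a([0,s])$. Pushing it to the boundary of a neighborhood of the lasso $a([0,t])$, we obtain a simple loop $b$ whose lift ends at $\gamma\wt r$.

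Let $\Lambda$ be the complete geodesic containing $\wt a$. The points $\wt a(s)$, $\wt a(t)$, $\gamma\wt a(t)$ lie in this order on a $\gamma$-invariant curve $E$, which is a horocycle or is equidistant from the axis of $\gamma$. It is not the axis itself, because $\gamma\Lambda\neq\Lambda$. In the disk model, $E$ and $\Lambda$ lie on distinct Euclidean circles or lines, which meet only at $\wt a(s)$ and $\wt a(t)$. Hence $\gamma\wt a(t)$ and the fixed points of $\gamma$ at infinity lie strictly on one side of $\Lambda$. The terminal point of $\gamma\wt a$ is on that side, and its initial point $\gamma\wt r$ is on the other.

In particular, $\gamma$ does not preserve $\Pi$, whose ends are separated by $\Lambda$. So $b$ is essential. Furthermore, $\gamma$ has no fixed point in the closed interval $A\subset C_W$ running from $\wt r$ through $\gamma\wt r$ to $a$. Orient $C_W$ along $A$. Then $\gamma A$ runs from $\gamma\wt r$ to a point outside $A$, and does not contain $\wt r$. Thus $\gamma$ moves every point of $A$ forward without reaching $\wt r$, and Lemma~\ref{link} applies with $x=a$.
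\epf

Now let $y$ be an essential arc in $S$ from $p$ to $q\in\partial S$. A regular neighborhood $N(y)$ of $y\cup\partial S$ is a pair of pants. Its two boundary curves other than $\partial S$ are parallel to the loops $y\beta$, where $\beta$ is one of the two segments of $\partial S$ from $q$ to $p$. We call them the \emph{cuffs} of $y$. Neither is parallel to $\partial S$, because $y$ is essential. We tether each cuff by a short path in the corner at $p$ between $y$ and $\beta$.

\begin{lem}\label{end}
Let $c$ be an essential cuff of $y$. The shadow of $c$ has an endpoint $e$ such that $\eps(f,e)=\eps(f,y)$ whenever $\eps(f,y)\neq0$.
\end{lem}

\pf The loop $y\beta$ is homotopic to a simple loop $b$. By (N1), $\eps(f,b)=\eps(f,y)$ for all $f$. The deck transformation $\gamma$ with $\gamma\wt p=b$ is hyperbolic and preserves $\wt c$. Let $e$ be its attracting fixed point. On the component of $C_S$ minus the two fixed points which contains $\wt p$, the map $\gamma$ moves all points towards $e$. Hence $\wt p,\gamma\wt p,\eta,\gamma\eta$ are in cyclic order for all $\eta$ strictly between $b$ and $e$. Since $e\notin\partial\wt S$, Lemma~\ref{link} applies with $x=e$.
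\epf

\section{Finitely many inequalities can be realized by an arc}

We first show that an arc can be made to cross a subsurface in a prescribed way, without losing the inequalities which it already satisfies.

\begin{lem}\label{reroute}
Let $\Sigma$ be admissible, and let $y$ be an essential arc from $p$ which is disjoint from $\Sigma$. Let $a$ be an essential arc in a component of $\Sigma$, and let $F\subset G$ be a finite set with $y\in U_F$. Then there is a taut essential arc $y'\in U_F$ whose only passage through $\Sigma$ is $a$.
\end{lem}

\pf Take $N(y)$ disjoint from $\Sigma$. Since $Y$ is connected, the initial point $r$ of $a$ can be joined to $N(y)$ by an embedded path in $Y$. This path first reaches $N(y)$ on a cuff $c$. If $c$ bounded a disk with at most one puncture, this disk would contain the curve of $\partial\Sigma$ through $r$, contradicting admissibility. So $c$ is essential. Let $I$ be its shadow.

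Slide the end of our path along $c$ to the end of the tether. We obtain an arc $\alpha$ in $Y$ from $p$ to $r$, which begins with the tether and crosses $c$ exactly once. Since $\alpha$ joins two different boundary components of $Y$, it does not separate $Y$. Hence there is an arc $\alpha'$ in $Y$, disjoint from $\alpha$, from the terminal point of $a$ to $\partial S$.

The concatenation $y_0=\alpha a\alpha'$ is an arc. Its lift crosses only two lifts of curves of $\partial\Sigma$, and these are distinct because $a$ is essential. Thus $y_0$ is taut and ends beyond the first of these lines. This line lies beyond $\wt c$, so $y_0\in I$.

By Lemma~\ref{end}, the open set $U_F$ contains an endpoint of $I$. By \eqref{spiral}, it contains $y'=T_c^m(y_0)$ for a suitable $m\in\Z$. As $T_c$ may be taken to be supported away from $\Sigma$, the only passage of $y'$ through $\Sigma$ is still $a$.
\epf

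\begin{prop}\label{arc}
If $F\subset G$ is finite and $U_F$ is nonempty, then $U_F$ contains the endpoint of an essential arc.
\end{prop}

\pf The boundary lines are dense in $L$, so $U_F$ contains the endpoint of an essential path $x$. Call a pair $(y,\Sigma)$ \emph{good} if $\Sigma$ is admissible (possibly empty), $y$ is an essential arc from $p$ disjoint from $\Sigma$, and each $f\in F$ either satisfies $fy>y$ or has a representative supported in $\Sigma$.

We shall produce subsurfaces $\Sigma$ with connected complement containing an essential arc, and then \emph{discard} those components which are disks with at most one puncture. The result is admissible. Indeed, a boundary curve which bounded such a disk would bound a component, by connectedness of the complement. A boundary curve parallel to $\partial S$ would confine the essential arc to a collar. By the Alexander lemma, discarding does not change the set of mapping classes supported in $\Sigma$.

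To start, apply Lemma~\ref{lasso} to $x$ in $S$. It gives an essential arc $y$ such that each $f\in F$ either moves $y$ up or fixes it. Let $\Sigma$ be $S\setminus\operatorname{int}N(y)$, after discarding. Then $(y,\Sigma)$ is good.

Now let $(y,\Sigma)$ be any good pair, and put $F_1=\{f\in F: fy>y\}$. If $F_1=F$ we are done. Otherwise, choose for each $f\in F\setminus F_1$ a representative $\varphi_f$ supported in $\Sigma$. Make $x$ taut with respect to $\Sigma$. It meets $\Sigma$, because these elements move it. Let $a$ be its first passage, in the component $W$, and let $a'$ be the arc in $W$ given by Lemma~\ref{lasso}. By Lemma~\ref{reroute}, there is an arc $y'\in U_{F_1}$ whose only passage through $\Sigma$ is $a'$. Let $\Sigma'$ be obtained from $\Sigma$ by removing a regular neighborhood of $a'\cup\partial W$ from $W$, and discarding. It is admissible and disjoint from $y'$.

We check that $(y',\Sigma')$ is good. Let $f\in F\setminus F_1$. If $\eps(\varphi_f|_W,a')=0$, then $f$ has a representative supported in $\Sigma'$. If not, Lemmas~\ref{passage} and~\ref{lasso} give
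$$\eps(f,y')=\eps(\varphi_f|_W,a')=\eps(\varphi_f|_W,a)=\eps(f,x)=+1.$$

It remains to see that the process stops. Let $\kappa(\Sigma)$ be the sum of the positive integers $1-2\chi(W)$ over the components $W$ of $\Sigma$. If the component which we cut is an annulus, it disappears. Otherwise it is replaced, before discarding, by one or two pieces of total Euler characteristic $\chi(W)+1$, none of which is an unpunctured disk. Their contribution is at most $-2\chi(W)$. In both cases $\kappa(\Sigma')<\kappa(\Sigma)$.
\epf

\section{Nielsen-Thurston orderings are approximated by conjugates of one another}

The following is the dynamical form of Theorem~A.

\begin{thm}\label{dyn}
Let $F\subset G$ be finite, with $U_F\neq\emptyset$. For every compact subset $K$ of a basic shadow, there is $g\in G$ with $gK\subset U_F$. In particular, $U_F$ meets every $G$-orbit in $L$.
\end{thm}

\pf By Proposition~\ref{arc}, there is an essential arc $y\in U_F$. It has an essential cuff $c$ whose shadow $I$ contains a basic shadow. Indeed, if $y$ is nonseparating, then its cuffs are basic. If $y$ is separating, then one of its sides contains a basic curve: take a side of positive genus if $S$ has positive genus, and a side with at least two punctures if $S$ is a disk. We let $c$ be the cuff on that side, and extend its tether to the basic curve.

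By Lemma~\ref{cover}, there is $g_0\in G$ with $g_0K\subset I$. By Lemma~\ref{end}, $U_F$ is a neighborhood of an endpoint of $I$. By \eqref{spiral}, $T_c^mg_0K\subset U_F$ for a suitable $m$. The last assertion follows because basic shadows cover $L$.
\epf

\noindent{\bf Proof of Theorem A.} Let $\prec$ be a Nielsen-Thurston ordering, and let $F$ be a finite set of $\prec$-positive elements. The point defining $\prec$ belongs to $U_F$. Let $\prec'$ be an ordering based at a point $x_0$. We must find two distinct conjugates of $\prec'$ for which all elements of $F$ are positive.

Take tethered basic curves $c,d$ whose shadows satisfy $c^-<d^-<c^+<d^+$. Choose $x\in(d^-,c^+)$ so close to $d^-$ that $T_dx<c^+$. For large $m$, the element $h_0=T_c^{-m}T_d$ satisfies $h_0x<x$, by \eqref{spiral}. It also satisfies $h_0c^+>c^+$, since $T_d$ moves $c^+$ up and $T_c$ fixes it. Both $x$ and $c^+$ lie in the shadow of $d$. So Theorem~\ref{dyn} gives $g$ such that $gx$ and $gc^+$ belong to $U_F$. Put $h=gh_0g^{-1}$. Then the sets $U_{F\cup\{h\}}$ and $U_{F\cup\{h^{-1}\}}$ are both nonempty.

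By Theorem~\ref{dyn} again, these sets contain points $g_1x_0$ and $g_2x_0$, respectively. The conjugates of $\prec'$ by $g_1$ and $g_2$ are based at these points. Both make all of $F$ positive, and they disagree on $h$.
\epf

\noindent{\bf Proof of the Corollary.} The set of geometric orderings is closed. Indeed, suppose that $\prec_j$ is based at $x_j$ and converges to $\prec$. Since $\theta$ is central, we may translate each $x_j$ by a power of $\theta$, and so assume that a subsequence converges to some $x\in L$. If $fx>x$, then $f\succ_j1$ for large $j$ in this subsequence. Thus $\prec$ is based at $x$.

Hence every ordering in $\mathcal N$ is geometric. By Theorem~A, its conjugates are dense in $\mathcal N$, and $\mathcal N$ has no isolated point. Being nonempty, compact, metrizable and totally disconnected, $\mathcal N$ is a Cantor set. For $G=B_n$, the set $\mathcal N$ contains the Dehornoy ordering and the orderings of infinite type, and the latter are dense orderings \cite{SW}. Conjugates of a dense ordering are dense, and the last assertion follows.
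\epf

\section{Arbitrary orderings in genus at least two}

We first recall how geometric orderings are recognized. Let $W$ have connected boundary and $\chi(W)<0$; the twice-punctured disk is allowed here. Write $\theta$ for its boundary twist, and fix $x_0\in L_W$. The \emph{translation number} of $f\in\Mod(W)$ is $\tau(f)=\lim j_m/m$, where $\theta^{j_m}x_0\leqslant f^mx_0<\theta^{j_m+1}x_0$. It does not depend on $x_0$, and is known as the fractional Dehn twist coefficient.

Suppose that $\theta$ is positive for an ordering $\prec$ and is \emph{cofinal}, meaning that every element lies between two powers of $\theta$. Define $\lfloor f\rfloor\in\Z$ by $\theta^{\lfloor f\rfloor}\preceq f\prec\theta^{\lfloor f\rfloor+1}$, and put $\tau_\prec(f)=\lim\lfloor f^m\rfloor/m$. Both $\tau$ and $\tau_\prec$ are conjugacy invariant and homogeneous, and increase by $1$ under multiplication by $\theta$. Moreover, $\lfloor f\rfloor\leqslant\tau_\prec(f)\leqslant\lfloor f\rfloor+1$, and likewise $j_1\leqslant\tau(f)\leqslant j_1+1$.

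The next lemma is a form of Ghys's semiconjugacy argument \cite{Gh}. For braid groups, compare \cite{Ito} and \cite{BCG}.

\begin{lem}\label{ghys}
An ordering for which $\theta$ is positive and cofinal is geometric if and only if $\tau_\prec=\tau$.
\end{lem}

\pf If $\prec$ is based at $x_0$, then $j_m$ and $\lfloor f^m\rfloor$ differ by at most one, so $\tau_\prec=\tau$. Conversely, suppose that $\tau_\prec=\tau$, and put
$$\psi(f)=\sup_{g}\; g^{-1}\theta^{\lfloor gf\rfloor}x_0.$$
Since $\lfloor gf\rfloor\leqslant\tau(gf)$, we have $\theta^{\lfloor gf\rfloor}x_0\leqslant\theta gfx_0$. So the supremum is at most $\theta fx_0$. The map $\psi$ is nondecreasing, and replacing $g$ by $gf^{-1}$ shows that $\psi(f)=f\psi(1)$. Hence $\prec$ is based at $\psi(1)$.
\epf

\noindent{\bf Proof of Theorem B.} We use two results of Clay and Ghaswala \cite{CG}, the second of which relies on \cite{MW}. If $S$ has genus at least two and no punctures, then $\theta$ is cofinal in every ordering of $G$. Furthermore, if $\theta\succ1$, then $\tau_\prec$ is the fractional Dehn twist coefficient.

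By Lemma~\ref{ghys}, every ordering with $\theta\succ1$ is therefore geometric. By Theorem~A, the closure of its conjugacy class contains $\mathcal N$. The orderings with $\theta\prec1$ are the reverses of these. By the Corollary, $\mathcal N$ and its reverse are minimal, and they are distinguished by the sign of $\theta$.
\epf

\section{The subword property does not prevent isolation}

In this section $G=B_n$, with $n\geqslant3$, and $H=\langle\sigma_2,\ldots,\sigma_{n-1}\rangle\cong B_{n-1}$. A braid is \emph{$\sigma_1$-positive} if it is given by a word which contains $\sigma_1$ but not $\sigma_1^{-1}$. Dehornoy \cite{Deh} proved that for every $f\notin H$, exactly one of $f$ and $f^{-1}$ is $\sigma_1$-positive. The \emph{Dehornoy extension} of an ordering $\prec$ of $H$ is the ordering of $G$ whose positive elements are the $\sigma_1$-positive braids and the $\prec$-positive elements of $H$. For $k\geqslant1$, let $G_k$ and $H_k$ be the subgroups of braids whose exponent sum is divisible by $k$. Note that $G=G_kH$.

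\begin{thm}\label{criterion}
Let $\prec$ be an ordering of $H$, and let $k\geqslant1$. The restriction to $G_k$ of its Dehornoy extension is isolated in $\LO(G_k)$ if and only if the restriction of $\prec$ to $H_k$ is isolated in $\LO(H_k)$ and $\prec$ is not a geometric ordering of $B_{n-1}$.
\end{thm}

\pf We denote the extension by $\prec$ as well. Let $y$ be the standard arc from $p$ which cuts off the first puncture. One of its cuffs, $c$, bounds a disk $W$ containing the other punctures, and $H=\Mod(W)$. The subsurface $W$ is admissible. Let $I$ be the shadow of $c$, and let $z=T_c$. The group $H$ fixes $y$ and both endpoints of $I$, while $\sigma_1y>y$ by (N2). Hence $fy>y$ exactly when $f$ is $\sigma_1$-positive. In particular, $H$ is convex and $\prec$ is based at $y$.

\smallskip
\emph{Necessity.} Any ordering of $H_k$ extends to $G_k$ by the same rule. So if $\prec$ is not isolated on $H_k$, it is not isolated on $G_k$.

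Suppose now that $\prec|_H$ is based at $\xi\in L_W$. If $\xi$ lies on a boundary line, then $\prec|_H$ is also based at either end of that line. So we may assume that $\xi$ is a point at infinity. Taking $c$ geodesic and identifying $\wt W$ with the lift of $W$ just beyond $\wt c$, we regard $\xi$ as a point of $I$.

Let $F\subset G_k$ be a finite set of positive elements, and let $e$ be the endpoint of $I$ given by Lemma~\ref{end}. Then $e\in U_{F\setminus H}$. Since $I$ contains a basic shadow and $Ge=G_ke$, there is $f_0\in G_k$ with $f_0e\in I$. Necessarily $f_0\notin H$. By \eqref{spiral}, we can choose $\eta=z^m\xi$ so close to $e$ that $\eta\in U_{F\setminus H}$ and $f_0\eta\in I$.

Define an ordering $\prec'$ by comparing the images of $\eta$, and using $\prec$ when these images coincide. Since $z$ is central in $H$, the ordering $\prec|_H$ is based at $\eta$, so $\prec'$ agrees with $\prec$ on $H$. Thus all of $F$ is $\prec'$-positive. But \eqref{spiral} gives $z^{-kj}\prec'f_0\prec'z^{kj}$ for large $j$. Hence $H_k$ is not convex in $G_k$ for $\prec'$, and the two orderings differ on $G_k$.

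\smallskip
\emph{Sufficiency.} Suppose that $\prec|_{H_k}$ is isolated and that $\prec|_H$ is not geometric. We proceed in four steps.

\emph{Step 1: an element which is large for $\prec$ but moves $L_W$ down.} The elements of $H$ lying between two powers of the central element $z$ form a subgroup, which contains every root of $z$. These roots generate $H$, so $z$ is cofinal in $H$. Let $\zeta$ be the positive one of $z^{\pm k}$. We claim that some $w\in H_k$ satisfies $w\succ\zeta$ and moves every point of $L_W$ down.

If $z\prec1$, take $w=\zeta^2$. If $z\succ1$, then Lemma~\ref{ghys}, applied to $W$, gives $h\in H$ and a fraction $j/m$ with $m>0$ such that $\tau(h)<j/m<\tau_\prec(h)$. The element $h^mz^{-j}$ has negative $\tau$ and positive $\tau_\prec$. Take for $w$ a large power of it, with exponent divisible by $k$.

\emph{Step 2: the orbit near $y$.} Let $x\neq y$ be a point of the orbit $Gy=G_ky$ with $\theta^{-1}y<x<\theta y$. It is the endpoint of an image of the arc $y$, which we may isotope to be taut with respect to $W$. This arc must meet $W$. Otherwise it would be the image of $y$ under a mapping class of the once-punctured annulus $S\setminus\operatorname{int}W$. These mapping classes are generated by $\theta$ and $z$, so $x$ would be of the form $\theta^jy$. Lemma~\ref{passage} now gives
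$$wx<x<zx.$$

Since $z$ fixes $y$, the point $z^{-1}x$ (if $x>y$) or $zx$ (if $x<y$) lies strictly between $y$ and $x$. Such points $x$ exist on both sides of $y$: as $\sigma_1$ has a fixed point in $L$, we may take $x=\sigma_1^{\pm1}y$. Therefore $y$ has neither an immediate successor nor an immediate predecessor in $G_ky$.

\emph{Step 3: finitely many inequalities.} Put $s_i=\sigma_2^i\sigma_1\sigma_2^{-i-1}\in G_k$ for $0\leqslant i<k$. We have $s_iy>y$. By Step 2, we can choose first $v\in G_k$, and then $u\in G_k$, such that for all $i$,
$$y<vy<\min(\theta y,\,s_iy),\qquad \max(\theta^{-1}y,\,s_i^{-1}vy)<uy<y.$$
Using Step 2 again, we get
\begin{equation}\label{ineq}
u\prec1\prec v,\qquad wu\prec u,\qquad wv\prec v,\qquad v\prec s_iu\quad(0\leqslant i<k).
\end{equation}
The orderings $\prec'$ of $G_k$ which satisfy \eqref{ineq} and agree with $\prec$ on $H_k$ form an open set, because $\prec|_{H_k}$ is isolated.

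\emph{Step 4: these inequalities determine the ordering.} Let $\prec'$ belong to this open set. If $g\in G_k$ lies between two elements of $H_k$, then $\zeta^j\preceq'g\prec'\zeta^{j+1}$ for some $j$. Hence
$$wg\succeq'w\zeta^j=\zeta^jw\succ'\zeta^{j+1}\succ'g.$$
By \eqref{ineq}, neither $u$ nor $v$ can be such an element, so $u\prec'h\prec'v$ for all $h\in H_k$. For $h,h'\in H_k$ we deduce that $s_ih'\succ's_iu\succ'v\succ'h^{-1}$. That is, $hs_ih'\succ'1$.

Finally, take a $\sigma_1$-positive word representing an element of $G_k$. Replace each letter $\sigma_1$ by $\sigma_2^{-i}s_i\sigma_2^{i+1}$, where $i$ is congruent modulo $k$ to the exponent sum of the preceding letters. The word becomes $h_0s_{i_1}h_1\cdots s_{i_l}h_l$, with $l\geqslant1$ and all $h_j\in H_k$. So it is $\prec'$-positive. By Dehornoy's theorem, $\prec'$ and $\prec$ coincide on $G_k$.
\epf

The Dubrovina-Dubrovin ordering of $B_2$ is given by $\sigma_1\succ1$. That of $B_n$ is the Dehornoy extension of the \emph{reverse} of that of $B_{n-1}$.

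\begin{cor}\label{ddk}
For all $n\geqslant2$ and $k\geqslant1$, the restriction of the Dubrovina-Dubrovin ordering to $G_k$ is isolated.
\end{cor}

\pf This is clear for $n=2$. For the reverse of the ordering of $B_{n-1}$, the boundary twist is negative. So this reverse is not geometric, and we conclude by induction using Theorem~\ref{criterion}.
\epf

The case $k=1$ is the result of \cite{DD}. For $n=3$, Su \cite{Su,Su2} has shown that the positive cone remains finitely generated on certain finite-index subgroups, including $G_6$, by a rewriting similar to the one in Step 4.

\medskip
\noindent{\bf Proof of Theorem C.} For $t\geqslant1$, put $k=1+tn(n-1)$, and let $\phi_t$ be the endomorphism of $B_n$ sending each $\sigma_i$ to $\sigma_i\theta^t$. Since $\theta$ has exponent sum $n(n-1)$, the map $\phi_t$ multiplies exponent sums by $k$. It is the identity on braids of exponent sum zero, so it is injective. If $g$ has exponent sum $km$, then $g=\phi_t(g\theta^{-tm})$. Thus $\phi_t$ is an isomorphism from $B_n$ onto $G_k$. Let $\prec_t$ be the pullback of the Dubrovina-Dubrovin ordering by $\phi_t$. It is isolated, by Corollary~\ref{ddk}.

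If $\sigma$ is conjugate to a generator $\sigma_i$, then $\phi_t(\sigma)=\sigma\theta^t$. By (N2) and (N3), this braid moves every point of $L$ up. Hence $\sigma\succ_t1$, and $\prec_t$ has the subword property.

We have $\phi_t(\theta)=\theta^k$ and $\tau(\sigma_1)=0$. Applying Lemma~\ref{ghys} to the Dubrovina-Dubrovin ordering, we obtain
$$\tau_{\prec_t}(\sigma_1)=\frac{t}{1+tn(n-1)}.$$
This number determines $t$, and is unchanged when the ordering is conjugated. By Dyer and Grossman \cite{DG}, every automorphism of $B_n$ is inner up to composition with $\sigma_i\mapsto\sigma_i^{-1}$. The latter map inverts $\theta$, which is positive for all the $\prec_t$. So no automorphism carries one of these orderings to another.
\epf

Theorem~\ref{criterion} describes the isolated orderings based at an arc which cuts off a single puncture. We have not determined whether there are other isolated geometric orderings.

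\medskip
\noindent{\bf Question.} Is every isolated geometric ordering of $B_n$ conjugate to the Dehornoy extension of an ordering of $B_{n-1}$?

\end{document}
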